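\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title[The optimal Kawamata--Miyaoka type inequality]
{The optimal Kawamata--Miyaoka type inequality for terminal weak Fano varieties of dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\KK}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
For every $n\geq 4$, we determine the smallest constant $b_n$ such that
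\[
c_1(X)^n\leq b_n\,c_2(X)\cdot c_1(X)^{n-2}
\]
for all terminal, or equivalently all canonical, weak Fano $n$-folds $X$. There is no condition on the Picard number or the Fano index, and $c_1(X)^{n-2}$ may be replaced by any product of nef divisors. In the displayed inequality, equality holds exactly when the anti-canonical model of $X$ is a certain weighted projective space, which is $\mathbb P(1,35,215,502,753)$ for $n=4$. Apart from explicit exceptions, the same constant works for the generalized second Chern class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{weak Fano variety} is a normal projective variety $X$ with $-K_X$ nef and big. To classify such varieties by means of the Riemann--Roch formula, one needs a lower bound for the second Chern class. Such a bound is given by a \emph{Kawamata--Miyaoka type inequality}
\begin{equation}\label{eq.KM}
c_1(X)^n\leq b\,c_2(X)\cdot c_1(X)^{n-2}.
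\end{equation}
Iwai, Jiang and Liu \cite[Corollary 1.7]{ijl} proved that terminal weak Fano $n$-folds satisfy \eqref{eq.KM} for some $b$ depending only on $n$. H.~Liu and J.~Liu \cite[\S~1]{ll1} asked for the smallest such constant.

For Fano varieties of Picard number one, \eqref{eq.KM} holds with $b=4$ by \cite{ll1,jll}, even for canonical singularities and the generalized second Chern class $\hat c_2$. H.~Liu \cite[Theorem 1.1]{liu25} obtained the constant $4$ for arbitrary Picard number and arbitrary nef polarizations when the $\mathbb Q$-Fano index is at least $3$. He later removed the conditions on the index and on the bigness of $-K_X$ \cite[Theorem 1.2]{liu26}. For $\mathbb Q$-factorial terminal Fano $3$-folds of Picard number one, the optimal constant is $121/41$ \cite{ll2,liu26}.

In this paper we answer the question of \cite{ll1} in every dimension $n\geq 4$. Define the \emph{Sylvester numbers} $s_j=2,3,7,43,\dots$ by
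\[
t_0=1,\qquad s_j=t_j+1,\qquad t_{j+1}=t_js_j .
\]
For $n\geq 3$, put $q=t_{n-2}$ and $h=q(q^3+q^2-1)$, and let
\[
W_n=\mathbb P\Big(\frac h{s_0},\dots,\frac h{s_{n-3}},\ q^3-1,\ q^2-1,\ 1\Big).
\]
The weights add up to $h$. We set
\[
\sigma_n=\sum_{j=0}^{n-3}\frac1{s_j^2}+\frac{(q^3-1)^2+(q^2-1)^2+1}{h^2},
\qquad b_n=\frac2{1-\sigma_n}.
\]
Thus $b_4=1134018/350393=3.23641\ldots$, and $b_n$ increases to $3.23656\ldots$. For canonical $X$, we compute $c_2(X)$ on a terminalization (see \S~\ref{sub.sing}).

\begin{thm}\label{thm.main}
Let $X$ be a canonical weak Fano variety of dimension $n\geq 4$, and let $D_1,\dots,D_{n-2}$ be nef divisors. Then
\[
\big(b_n\,c_2(X)-c_1(X)^2\big)\cdot D_1\cdots D_{n-2}\geq 0 .
\]
\end{thm}

\begin{cor}\label{cor.main}
Let $X$ be a canonical weak Fano variety of dimension $n\geq4$. Then
\[
c_1(X)^n\leq b_n\,c_2(X)\cdot c_1(X)^{n-2},
\]
with equality if and only if the anti-canonical model of $X$ is $W_n$. In particular, $b_n$ is the smallest constant for which \eqref{eq.KM} holds for all terminal weak Fano $n$-folds.
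\end{cor}

We do not determine the optimal constant in dimension $3$. We only show that it lies between $b_3=121/38$ and $b_4$ (Remark \ref{rem.three}).

\subsection{The generalized second Chern class}

If $X$ is singular in codimension $2$, then $\hat c_2(X)$ is smaller than $c_2(X)$, and Theorem \ref{thm.main} can fail for $\hat c_2(X)$. This requires a very particular birational model.

\begin{defn}\label{def.special}
An $n$-dimensional Mori fiber space is \emph{special} if its generic fiber is a fake weighted projective space whose weights $(y_0,\dots,y_k)$, normalized to have sum $1$, are of one of the following types:
\begin{enumerate}
\item $2\leq k<n$, and $y_j=1/s_j$ for $j<k$;
\item $k=n$, $y_j=1/s_j$ for $j\leq n-2$, and $1/t_n\leq y_n<4/t_{n-1}^2$;
\item $k=n$, $y_j=1/s_j$ for $j\neq n-2,n$, and $y_n=1/(t_{n-2}^2s_{n-1})$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm.orb}
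Let $X$ be a $\mathbb Q$-factorial canonical weak Fano variety of dimension $n\geq4$. Suppose that $X$ is smooth in codimension $2$, or that it has no birational contraction onto a special Mori fiber space. Then, for nef divisors $D_1,\dots,D_{n-2}$,
\[
\big(b_n\,\hat c_2(X)-c_1(X)^2\big)\cdot D_1\cdots D_{n-2}\geq 0 .
\]
\end{thm}

For the exceptional varieties the proof still gives a constant below $4$, so it contains \cite[Theorem 1.1]{liu25} (Remark \ref{rem.all}).

\subsection{Idea of the proof}

As in \cite{liu26}, we work with an extension $\cE$ of $\mathcal T_X$ by $\cO_X$. The Bogomolov--Gieseker inequality bounds $c_1^2-2c_2$ by the sum of the squares of the Harder--Narasimhan slopes of $\cE$. This sum is a convex function of the curve class, so it is controlled by the extremal nef curve classes, which come from Mori fiber spaces. (Xie \cite{xie} used these classes to study the pseudoeffectivity of $c_2$.)

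In \S~\ref{sec.one} we classify the generic fibers for which the sum is at least $\sigma_n$. Destabilizing subsheaves give derivations of negative degree on the Cox ring, in the spirit of \cite{wahl}, and we show that this ring is a polynomial ring. The appearance of the Sylvester numbers parallels the toric results of \cite{akn}. Slopes were also used in \cite{by} to recognize a weighted projective $4$-fold.

Some of these fibers exceed $\sigma_n$, and they do arise from terminal varieties $X$. However, those of dimension at least $2$ are singular in codimension $2$. In \S~\ref{sec.KM} we show that this forces a loss in the Hodge index inequality on $X$ which is larger than the excess.

\section{Preliminaries}

We work over $\mathbb C$ and follow the terminology of \cite{km}. Results stated over $\mathbb C$ are also applied to geometric generic fibers.

\subsection{Singularities}\label{sub.sing}

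A variety is \emph{canonical} if all its log discrepancies are at least $1$. Let $X$ be canonical and let $f\colon X'\to X$ be a $\mathbb Q$-factorial terminalization. Since $X'$ is smooth in codimension $2$, we can put
\[
c_2(X)\cdot D_1\cdots D_{n-2}=c_2(X')\cdot f^*D_1\cdots f^*D_{n-2}.
\]
For the generalized classes $\hat c_2$ and $2\widehat{\ch}_2=c_1^2-2\hat c_2$ we refer to \cite[\S~3]{gkpt}. They are the usual classes if $X$ is smooth in codimension $2$.

A \emph{fake weighted projective space} is a $\mathbb Q$-factorial projective toric variety of Picard number one. Let $z_0,\dots,z_k$ be its Cox coordinates and $v_0,\dots,v_k$ the primitive ray generators. Its \emph{weights} $y_j$ are defined by $\{z_j=0\}\equiv -y_jK$, so that $\sum y_j=1$ and $\sum y_jv_j=0$. For integers $m_j$ and $T=\max_j m_j/y_j$, the vector $-\sum m_jv_j=\sum(Ty_j-m_j)v_j$ has log discrepancy
\begin{equation}\label{eq.toric}
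T-\sum m_j .
\end{equation}

\subsection{Slopes and the Bogomolov--Gieseker inequality}\label{sub.BG}

Let $X$ be a $\mathbb Q$-factorial canonical weak Fano $n$-fold, and write $L=-K_X$. For a Cartier divisor $A$, the first order differential operators on $\cO_X(A)$ form a locally split extension
\[
0\to\cO_X\to\cE\to\mathcal T_X\to0,
\]
the \emph{Atiyah extension} of $A$. The sheaf $\cE$ does not change when $A$ is replaced by a multiple. The \emph{slope vector} $x=(x_0,\dots,x_n)$ of $\cE$ with respect to a nef curve class lists its Harder--Narasimhan (HN) slopes in decreasing order, each repeated according to the rank. We write $\|x\|^2=\sum x_j^2$.

Let $\Pi$ be a positive multiple of a product of $n-2$ nef divisors with $L^2\cdot\Pi=1$, and take slopes with respect to $\alpha=L\cdot\Pi$. By the Hodge index theorem,
\begin{equation}\label{eq.hodge}
G^2\cdot\Pi\leq(G\cdot\alpha)^2\quad\text{for every divisor }G .
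\end{equation}
A semistable reflexive sheaf $\mathcal G$ of rank $r$ satisfies $2\widehat{\ch}_2(\mathcal G)\cdot\Pi\leq c_1(\mathcal G)^2\cdot\Pi/r$ by \cite[Lemma 6.5]{kmm}. Replacing a sheaf by the reflexive hulls of its HN quotients does not decrease $\widehat{\ch}_2\cdot\Pi$. Hence (cf.\ \cite[\S~2.2]{by})
\begin{equation}\label{eq.BG}
\sigma(X):=\big(c_1(X)^2-2\hat c_2(X)\big)\cdot\Pi\leq\|x\|^2,
\end{equation}
where each HN quotient contributes at most the sum of the squares of its own entries of $x$. The inequality of Theorem \ref{thm.orb} says that $\sigma(X)\leq\sigma_n$.

\subsection{Foliations and nef curves}

We use the following three results.

\begin{thm}[{\cite[Theorem 1.1]{cp}, \cite[Proposition 2.2]{ou}}]\label{thm.cp}
A foliation whose minimal slope is positive with respect to a movable curve class is algebraically integrable.
\end{thm}

\begin{prop}[{\cite[Proposition 3.1]{ou}}]\label{prop.ou}
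Let $U\to T$ be a fibration from a smooth projective variety, with general fiber $S$ and induced foliation $\mathcal G$. Let $\Delta\geq0$ be a $\mathbb Q$-divisor such that $(S,\Delta|_S)$ is lc and $\kappa(K_S+\Delta|_S)\geq0$. Then $K_{\mathcal G}+\Delta$ is pseudoeffective.
\end{prop}

\begin{thm}[{\cite[Corollary 1.3.5]{bchm}, \cite{araujo}}]\label{thm.cone}
Let $X$ be a $\mathbb Q$-factorial klt weak Fano variety. The cone dual to its pseudoeffective cone is generated by finitely many classes. Each of them is the pull-back, under a birational contraction $X\dashrightarrow Y$, of a curve in a fiber of a $\mathbb Q$-factorial Mori fiber space $Y\to B$.
\end{thm}

\subsection{The spaces $W_n$}

The $s_j$ are pairwise coprime, and $\sum_{j<k}1/s_j=1-1/t_k$.

\begin{lem}\label{lem.W}
For $n\geq3$, the variety $W_n$ is canonical and smooth in codimension $2$, and $c_1(W_n)^2\equiv b_nc_2(W_n)$.
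\end{lem}

\begin{proof}
We have $s_{n-2}(q^3-1)=s_{n-1}(q^2-1)=h-1$. So $q^3-1$ and $q^2-1$ are prime to every $h/s_j$, and for $n=3$ they are $7$ and $3$. Thus any $n-1$ of the weights are coprime, and $W_n$ is smooth in codimension $2$. The Euler sequence gives $c_1^2-2c_2\equiv\sigma_nc_1^2$.

The monomials $z_j^{s_j}$ ($j\leq n-3$), $z_{n-2}^{s_{n-2}}z_n$, $z_{n-1}^{s_{n-1}}z_n$ and $z_n^h$ are sections of $-K_{W_n}$. They span a lattice simplex with $z_0\cdots z_n$ in its interior. Hence every nonzero lattice vector takes a value $\leq-1$ on the anti-canonical polytope, that is, it has log discrepancy at least $1$.
\end{proof}

Put $\tau_k=\sum_{j<k}s_j^{-2}+t_k^{-2}$. For $k\geq3$, let $q=t_{k-2}$ and $t=t_{k-1}=q(q+1)$. A vector $y=(\frac1{s_0},\dots,\frac1{s_{k-3}},\frac ah,\frac bh,\frac ch)$ with sum $1$ satisfies
\begin{equation}\label{eq.Psi}
\|y\|^2=\tau_{k-2}-\frac{2\Psi}{t^2},\qquad \Psi=(q+1)^2\,\frac{ab+ac+bc}{(a+b+c)^2}.
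\end{equation}
For the vector with $\|y\|^2=\tau_k$ given by $y_j=1/s_j$ ($j<k$), we have $\Psi-q=t/(t+1)^2$. For $W_k$ we have
\begin{equation}\label{eq.PsiW}
\frac3{2t}<\Psi-q=\frac{2q^4+2q^3-q^2-3q-1}{(q^3+q^2-1)^2}<\frac2t .
\end{equation}
So $\tau_k-\sigma_k>t^{-3}$, and $\tau_k-\sigma_k<2.1\,t^{-3}$ if $k\geq4$. Also $0<\tau_k-\tau_{k+1}<2t_k^{-3}$. It follows that $\sigma_k$ is increasing, and that for $n\geq4$
\begin{equation}\label{eq.budget}
\begin{gathered}
\sigma_n>0.382,\qquad \tau_2-\sigma_n<0.007,\\
\tau_k-\sigma_n<4.1\,t_k^{-3}\quad(3\leq k<n),\qquad \tau_n-\sigma_n<2.1\,t_{n-1}^{-3}.
\end{gathered}
\end{equation}

\section{Fano varieties of Picard number one with large slopes}\label{sec.one}

Let $Y\to B$ be a $\mathbb Q$-factorial canonical Mori fiber space of dimension $n\geq 4$ with $\Cl(Y)$ finitely generated. Let $F$ be its generic fiber over $\Bbbk_0=\mathbb C(B)$, and let $k=\dim F$. The group $\Cl(F)$ has rank one, and we normalize degrees so that $-K_F$ has degree $1$. Let $y=(y_0,\dots,y_k)$ be the slope vector of the Atiyah extension $\cE_F$ of $-K_F$. Then $\sum y_j=1$. Moreover $y_k>0$, because the Atiyah extension of $-K$ on a $\mathbb Q$-factorial klt weak Fano variety is generically ample \cite[\S~2.4]{liu26}. We put $y_j=0$ for $j>k$.

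\begin{thm}\label{thm.one}
We have $y_0\leq1/2$. If $k\geq2$ and $\|y\|^2\geq\sigma_n$, then $\|y\|^2\leq\tau_k$ and $F$ is a fake weighted projective space over $\Bbbk_0$ with weights $y$. In this case, either $Y\to B$ is special, or $y$ is the weight vector of $W_n$.
\end{thm}

For $k=1$ we have $y=(\frac12,\frac12)$, so we assume $k\geq2$ in the rest of this section.

\subsection{Destabilizing subsheaves of rank two}

\begin{lem}\label{lem.two}
If $k\geq3$ and $y_0=y_1$, then $y_0\leq5/12$.
\end{lem}

\begin{proof}
Suppose $y_0>5/12$, and put $L=-K_F$. The first HN term has rank $2$. It does not contain $\cO_F$, since otherwise it would be semistable with $\hat c_2=0$ and ample determinant. So its image in $\mathcal T_F$ has a saturation $\mathcal F$ of rank $2$, with slopes at least $y_0$. The slopes of $\mathcal T_F/\mathcal F$ are at most $1-2y_0<2y_0$, so $\mathcal F$ is a foliation. It is algebraically integrable by Theorem \ref{thm.cp}.

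Over the algebraic closure, take a log resolution $U\to F$ on which $\mathcal F$ is given by a fibration. Let $S$ be a general fiber and $\Delta$ the restriction to $S$ of the reduced exceptional divisor. As $F$ is canonical, $K_S+\Delta+L\equiv Z$, where $Z\geq\Delta$ is supported on $\Delta$. Since $k\geq3$, there is a divisor on $F$ which is a union of leaves. It is ample, so $\Delta$ supports a big divisor.

If $K_S+\Delta+\frac56L$ were pseudoeffective, then Proposition \ref{prop.ou}, applied after a small ample perturbation, would make $K_{\mathcal F}+\frac56L$ pseudoeffective. This contradicts $2y_0>\frac56$. So a $(K_S+\Delta+\frac56L)$-MMP ends with a Mori fiber space $S'$. Denote push-forwards by primes. Since $L$ is nef, $(S',\Delta')$ is dlt, and by the negativity lemma all log discrepancies of $(S',\Delta'-Z')$ are at least $1$. For a curve $C$ in the final extremal ray,
\[
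5Z'\cdot C<-(K_{S'}+\Delta')\cdot C .
\]
This fails for a general fiber of a conic bundle, which meets $\Delta'$. So $\rho(S')=1$, and we take for $C$ a component of $\Delta'$. The right hand side is at most $2$, and another component would meet $C$ at a smooth point. Hence $\Delta'=C$ and $Z'=aC$ with $a\geq1$, and
\[
5aC^2<2-\sum(1-1/n_i),
\]
where the $n_i$ are the orders of the cyclic quotient singularities on $C\cong\mathbb P^1$. There are at most three of them. If there are three, and $N$ is the least common multiple of the $n_i$, then the right hand side is at most $2/N$, while $C^2\geq1/N$. So there are at most two.

Then there is a toric surface of Picard number one with an invariant curve that has the same singularities and self-intersection as $C$. Let $w$ be the ray generator of this curve and $u_1,u_2$ the other two. Write $p_1u_1+p_2u_2+p_0w/a=0$ with $\sum p_i=1$. The last inequality says that $p_1+p_2>5/6$. As in \eqref{eq.toric}, the vectors $-u_1$, $-u_2$ and $-u_1-u_2$ define divisors over $(S',(1-a)C)$ with log discrepancies $1/p_1-1$, $1/p_2-1$ and $\max(1/p_1,1/p_2)-2$. So $p_1,p_2\leq1/2$ and $\min(p_1,p_2)\leq1/3$, a contradiction.
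\end{proof}

\subsection{Derivations of the Cox ring}\label{sub.der}

Choose a finitely generated group $M$ of Weil divisors mapping onto $\Cl(F)$, with kernel $M_0$. The ring $\widetilde R=\bigoplus_{D\in M}H^0(F,D)$ is a UFD \cite{ekw}. Grade it by $\Cl(F)/\mathrm{torsion}=\mathbb Z$. Its degree zero part is $\Bbbk_0[M_0]$. Let $\Bbbk$ be the fraction field of this part, and put $R=\widetilde R\otimes_{\Bbbk_0[M_0]}\Bbbk$.

Then $R$ is a positively graded UFD over $\Bbbk$. The variety $F'=\Proj R$ is a quasi-\'etale cover of $F_\Bbbk$, so it is a canonical Fano variety. Let $h$ be the degree of $-K_F$ in this grading, and write $|f|=\deg(f)/h$ for homogeneous $f$. The canonical module of $R$ has a generator $\Omega$ of degree $h$. The derivations of $R$ of degree $p$ are the sections of $\cE_{F'}(p)$. If the HN filtration has a term of rank $j$, let $\mathcal D_j\subset\Der_\Bbbk R$ be the corresponding submodule. Let $R_j$ be the subring killed by $\mathcal D_j$, and $\KK_j$ its fraction field. Thus $R_0=R$.

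\begin{lem}\label{lem.der}
Suppose $y_0>\dots>y_{i+1}$. For $j\leq i$, a generator $\partial_j$ of $(\mathcal D_{j+1}/\mathcal D_j)^{**}\cong R(hy_j)$ induces a nonzero derivation of $R_j$ of degree $-hy_j$, with kernel $R_{j+1}$. There is a homogeneous $z_j\in\KK_j$ with $R_j\subset\KK_{j+1}[z_j]$ and $\partial_j=\partial/\partial z_j$. Moreover,
\[
\Omega=dz_0\wedge\dots\wedge dz_i\wedge\Omega'
\]
for a top degree form $\Omega'$ of $\KK_{i+1}$.
\end{lem}

\begin{proof}
Assume inductively that $\mathcal D_j$ consists of all derivations killing $R_j$. Then $\xi\mapsto[\xi,\partial_j]$ is an $R$-linear map $\mathcal D_j\to(\Der_\Bbbk R/\mathcal D_j)^{**}(-hy_j)$. The source has positive slopes and the target has non-positive slopes, so the map is zero. Hence $\partial_j$ preserves $R_j$. It lowers degrees, so it is locally nilpotent. Take a homogeneous $f\in R_j$ with $\partial_jf\neq0=\partial_j^2f$, and put $z_j=f/\partial_jf$. Then $R_j\subset\KK_{j+1}[z_j]$, which also completes the induction.

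Let $\Omega'$ be the contraction of $\Omega$ with $\partial_0,\dots,\partial_i$. It generates $\det(\Der_\Bbbk R/\mathcal D_{i+1})^*$. So its Lie derivative along $\xi\in\mathcal D_{i+1}$ is $\lambda(\xi)\Omega'$ for a linear map $\lambda\colon\mathcal D_{i+1}\to R$ of degree $0$. By slopes, $\lambda=0$. Hence $\Omega'$ comes from $\KK_{i+1}$.
\end{proof}

Kernels of locally nilpotent derivations are factorially closed, so each $R_j$ is a UFD whose primes remain prime in $R$. For $f\in R_j$, the leading coefficient of $f$ in $z_j$ lies in $R_{j+1}$. Hence
\begin{equation}\label{eq.degz}
\deg_{z_j}f\leq|f|/y_j .
\end{equation}
If equality holds for a non-constant $f$, then $\partial_j$ has a \emph{slice}, that is, we can take $z_j\in R_j$. In that case $R_j=R_{j+1}[z_j]$.

\subsection{Divisors of small discrepancy}

Let $-\nu$ be a valuation of $\KK_{j+1}$. For $\zeta\in\KK_{j+1}$ and $m\in\mathbb Q$, extend $\nu$ to $\KK_j$ by
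\[
\nu_{\zeta,m}\Big(\sum a_l(z_j-\zeta)^l\Big)=\max_l\big(\nu(a_l)+lm\big).
\]
A function $\nu$ on $\KK_i$ is \emph{admissible} if it arises from the trivial valuation of some $\KK_{i'}$ by successive extensions of this kind, with integers $m\geq0$ that are not all zero. We write $|\nu|$ for the sum of these integers. Looking at leading coefficients, we see that $\nu\geq0$ on $R_i\setminus\{0\}$. We call $\nu$ \emph{radial} if it is an integer multiple of $\deg$ on homogeneous elements. A rational number $T\geq 0$ \emph{bounds} $\nu$ on a set $\Sigma$ of homogeneous elements if $\nu(f)\leq T|f|$ for all $f\in\Sigma$.

Fix $N$ such that $|-NK_{F'}|$ is base point free, and let $\Sigma_0$ be a basis of the part of $R$ of degree $Nh$.

\begin{lem}\label{lem.can}
If $\nu$ is admissible on $\KK_0$ and not radial, and $T$ bounds $\nu$ on $\Sigma_0$, then $T-|\nu|\geq1$.
\end{lem}

\begin{proof}
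Write $\KK_0=\Bbbk(F')(\xi)$ with $\deg\xi=1$. Since $\nu$ is not radial, $-\nu$ restricts on $\Bbbk(F')$ to a positive integer multiple of the order along a divisor $P$ over $F'$. Take $f\in\Sigma_0$ with $\nu(f)$ maximal. Then $\Omega^N/f=\theta\otimes(d\xi/\xi)^N$, where $\theta$ generates $NK_{F'}$ at the center of $P$. Measure orders along $-\nu$ with respect to logarithmic forms. The right hand side has order at least $N$, since $F'$ is canonical. The left hand side has order $\nu(f)-N|\nu|$ by Lemma \ref{lem.der}.
\end{proof}

The next lemma is a version of the non-archimedean Kempf--Ness principle (cf.\ \cite{burnol}).

\begin{lem}\label{lem.git}
Suppose $y_0>\dots>y_{j+1}$. Let $\Sigma\subset R_j$ be a finite set of non-constant homogeneous elements, and let $d>0$ be a rational number with $\deg_{z_j}f\leq d|f|$ on $\Sigma$. There is a finite set $\Sigma'\subset R_{j+1}$ of non-constant homogeneous elements with the following property. If $\nu$ is admissible on $\KK_{j+1}$ and $T'$ bounds $\nu$ on $\Sigma'$, then there are $\zeta\in\KK_{j+1}$, $m\in\mathbb Q$, and a bound $T$ for $\nu_{\zeta,m}$ on $\Sigma$, such that
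\begin{equation}\label{eq.git}
0\leq T-T'\leq\frac d2\,(m-y_jT').
\end{equation}
\end{lem}

\begin{proof}
Taking powers, we may assume that $|f|=e$ for all $f\in\Sigma$ and that $D=de$ is an integer. Regard the elements of $\Sigma$, followed by the constant $1$, as a tuple of binary forms of degree $D$ over $\KK_{j+1}$. The null cone of such tuples is cut out by finitely many $\mathrm{SL}_2$-invariants $I$ defined over $\mathbb Q$. We take each $I$ homogeneous, of degree $p$ in the forms from $\Sigma$ and degree $p'$ in the last form. Then $I$ is isobaric of weight $w=D(p+p')/2$.

By translation invariance, the value $g_I\in\KK_{j+1}$ of $I$ on our tuple can be computed from the Taylor coefficients $\partial_j^lf/l!$. So $g_I\in R_{j+1}$ and $|g_I|=pe-y_jw$. Let $\Sigma'$ be the set of non-constant $g_I$.

Put
\[
T(\zeta,m)=\max\Big(T',\ \max_{f\in\Sigma}\nu_{\zeta,m}(f)/e\Big),\qquad \Phi=T(\zeta,m)-\frac{dm}2 .
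\]
We need a point where $\Phi\leq(1-dy_j/2)T'$. First allow $\zeta$ to lie in the algebraic closure of the completion of $\KK_{j+1}$. We may assume that $\Phi$ is bounded below. Replacing $\zeta$ by the nearest root of a member of $\Sigma$ does not increase $\Phi$, and $\Phi$ is piecewise linear in $m$. So $\Phi$ has a minimum, say at $(\zeta,m)$. Let $T=T(\zeta,m)$.

Substitute $z_j=\zeta+\lambda u$ with $\nu(\lambda)=m$. Divide each $f$ by an element of value $eT$, and the last form by an element of value $e(T-T')$. The resulting tuple is integral and has nonzero reduction. Suppose this reduction lies in the null cone. Then its nonzero members have a common root of multiplicity greater than $D/2$. If the root is $\infty$, we lower $\Phi$ by slightly increasing $m$. If it is finite, then $T>T'$, and we lower $\Phi$ by centering at a lift of the root and slightly decreasing $m$. Both contradict minimality. So some $I$ does not vanish on the reduction, that is,
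\[
\nu(g_I)+mw=peT+p'e(T-T').
\]
Since $\nu(g_I)\leq T'(pe-y_jw)$, this gives \eqref{eq.git}.

It remains to move $\zeta$ into $\KK_{j+1}$. As long as the disc $\{\nu(z-\zeta)\leq m\}$ is not Galois stable, it contains at most half of the roots of each $f$, so increasing $m$ does not increase $\Phi$. Once it is stable, it contains the mean of the conjugates of $\zeta$, and hence a point of $\KK_{j+1}$.
\end{proof}

Suppose $y_0>y_1$, and let $d_0=\max_{f\in\Sigma_0}\deg_{z_0}f/|f|$. Lemma \ref{lem.can} for $\nu=\deg_{z_0}$, together with \eqref{eq.degz}, gives $2\leq d_0\leq1/y_0$. This proves $y_0\leq1/2$, which is obvious if $y_0=y_1$. Define
\begin{gather*}
\gamma=(1-d_0y_0)(1-2/d_0)\geq0,\qquad r_0=1,\qquad r_j=\gamma+y_j+\dots+y_k\quad(j\geq1),\\
\rho_j=1-y_j/r_j,\qquad \epsilon_j=1-\rho_0-\dots-\rho_{j-1}.
\end{gather*}
For $1\leq j<k$ we have $\rho_j=r_{j+1}/r_j$, and $\rho_j<1/2$ implies $y_j>y_{j+1}$.

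\begin{prop}\label{prop.key}
Let $0\leq i<k$. Suppose $y_0>y_1$ and $\rho_1,\dots,\rho_i<1/2$. If $\nu$ is admissible on $\KK_i$ and not radial, then some non-constant homogeneous $f\in R_i$ satisfies
\[
r_i\,\nu(f)/|f|-|\nu|\geq\epsilon_i .
\]
In particular, some such $f$ satisfies $r_i\deg_{z_i}f\geq(1+\epsilon_i)|f|$, and $r_i\geq(1+\epsilon_i)y_i$.
\end{prop}

\begin{proof}
Define $\Sigma_1,\dots,\Sigma_i$ successively by Lemma \ref{lem.git}, with $d=d_0$ for $j=0$ and $d=1/y_j$ for $j\geq1$. Let $j<i$, let $\nu'$ be admissible on $\KK_{j+1}$, and let $T'$ bound $\nu'$ on $\Sigma_{j+1}$. Take $\zeta,m,T$ as in \eqref{eq.git}. Then $m\geq0$, and we claim that
\[
r_jT-m\leq r_{j+1}T'.
\]
For $j\geq1$ this follows from \eqref{eq.git} and $r_j\leq2y_j$. For $j=0$ we have $T\geq d_0m$, because $\nu'\geq0$ on leading coefficients. So $Q=T-d_0m/2$ satisfies $d_0m/2\leq Q\leq(1-d_0y_0/2)T'$. Hence
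\[
T-m=Q+(d_0/2-1)m\leq(2-2/d_0)(1-d_0y_0/2)T'=r_1T'.
\]

Now round $m$ to an integer. If its fractional part is at most $\rho_j$, round down and keep $T$. Otherwise round up, and add $(\lceil m\rceil-m)/y_j$ to $T$, which gives a bound by \eqref{eq.degz}. In both cases $r_jT-m$ grows by at most $\rho_j$.

Start with $\nu$ and its least bound $T_i$ on $\Sigma_i$. After $i$ steps we obtain a non-radial admissible $\tilde\nu$ on $\KK_0$, with a bound $T_0$ on $\Sigma_0$, such that
\[
T_0-|\tilde\nu|\leq r_iT_i-|\nu|+\rho_0+\dots+\rho_{i-1}.
\]
The first assertion follows from Lemma \ref{lem.can}. For the second, take $\nu=\deg_{z_i}$ and use \eqref{eq.degz}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.one}}

Assume $\|y\|^2\geq\sigma_n>0.382$. Then $y_0>0.42$, since otherwise $\|y\|^2\leq2(0.42)^2+(0.16)^2<0.382$.

If $k=2$, then $h\leq6$, since a Du Val del Pezzo surface has $\mathbb Q$-Fano index at most $6$ \cite[Proposition 3.3]{wang}. The degree of each HN quotient is a positive multiple of $1/h$. As $0.42<y_0\leq1/2$, this leaves only $y=(\frac12,\frac14,\frac14)$ and $y=(\frac12,\frac13,\frac16)$, and the former has $\|y\|^2=3/8$. In this case we go directly to Step 5.

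For $k\geq3$, put $t=t_{k-1}$ and $\Lambda=\tau_k-\|y\|^2$. By \eqref{eq.budget},
\[
\Lambda<6\cdot10^{-5},\qquad\Lambda t^2\leq1/20,\qquad\Lambda t^3\leq2.1 .
\]

\medskip\noindent\emph{Step 1. The first two slopes.}
By Lemma \ref{lem.two}, $y_0>y_1$. Put $\eta=\frac12-y_0\in[0,0.08)$. Then $\gamma\leq(1-\sqrt{2y_0})^2\leq1.1\eta^2$, so $\frac12\leq r_1\leq\frac12+1.1\eta$. Put $\phi_j=(y_j^2+\dots+y_k^2)/r_j^2$, so that $\|y\|^2=y_0^2+r_1^2\phi_1$. For $0\leq\rho\leq1/2$,
\begin{equation}\label{eq.crude}
\rho_j\geq\rho\ \Longrightarrow\ \phi_j\leq(1-\rho)^2+\rho^2 .
\end{equation}
If $\rho_1\geq0.4$, this gives $\|y\|^2\leq0.38$. So $\rho_1<0.4$, and Proposition \ref{prop.key} gives $\rho_1\geq y_0/(1+y_0)$. Therefore
\[
\|y\|^2\leq y_0^2+\Big(\frac12+1.1\eta\Big)^2\frac{1+y_0^2}{(1+y_0)^2}.
\]
The right hand side is convex in $\eta$, and it is less than $0.382$ at $\eta=0.03$ and at $\eta=0.08$. Hence $\eta<0.03$ and $0.31<\rho_1<0.4$.

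\medskip\noindent\emph{Step 2. All slopes are close to the numbers $1/s_j$.}
Let $i\geq2$ be the first index less than $k$ with $\rho_i\geq1/4$, and let $i=k$ if there is none. Put $e_j=1/t_j-\epsilon_j$, so that
\[
e_1=\eta,\qquad\rho_j=1/s_j+e_{j+1}-e_j .
\]
For $j<i$ with $\epsilon_j>0$, Proposition \ref{prop.key} gives $\epsilon_{j+1}\leq\epsilon_j^2/(1+\epsilon_j)$. By induction, $e_j\geq0$ for $j\leq i$. Define
\[
\phi_j^*=t_j^2\Big(\sum_{l=j}^{k-1}s_l^{-2}+t_k^{-2}\Big),\quad
\chi_j(\rho)=(1-\rho)^2+\rho^2\phi^*_{j+1},\quad u_j=\phi_j^*+2e_j-\phi_j .
\]
Then $\phi_j^*=\chi_j(1/s_j)$, and for $1\leq j<k$,
\begin{equation}\label{eq.rec}
\phi_j=\chi_j(\rho_j)+\rho_j^2(2e_{j+1}-u_{j+1}).
\end{equation}
If $i=k$, then $u_i\geq0$. If $i<k$, then $u_i\geq\frac{36}{49}-\frac58>\frac1{10}$ by \eqref{eq.crude}. Since $-2\leq\chi_j'\leq-1$ on $[0,\frac14]$, \eqref{eq.rec} gives
\[
u_j\geq\tfrac78e_{j+1}+\rho_j^2u_{j+1}\qquad(2\leq j<i).
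\]
In particular $u_2\geq0$.

We have $\phi_1^*<0.5284$ and $0.754<\phi_2^*<0.7552$. So $-0.92\leq\chi_1'\leq-0.59$ on $[0.31,0.4]$, and \eqref{eq.rec} gives
\[
\phi_1\leq\phi_1^*+0.92\,\eta-0.27\,e_2-\rho_1^2u_2 .
\]
Insert this into $\Lambda=\eta(1-\eta)+\phi_1^*/4-r_1^2\phi_1$. As $\eta<0.03$, we get $\Lambda\geq0.1\eta+0.06e_2$. Thus $\eta$, $e_2$ and $|\rho_1-\frac13|$ are less than $10^{-3}$. In this smaller range, the constants $0.92$ and $0.27$ improve to $0.84$ and $0.6$. The same computation now yields
\begin{equation}\label{eq.loss}
\Lambda\geq\frac\eta5+\frac35r_1^2e_2+\frac78\sum_{j=2}^{i-1}r_j^2e_{j+1}+r_i^2u_i .
\end{equation}
In particular $\|y\|^2\leq\tau_k$.

We claim that $t_jr_j\geq0.99$ for $1\leq j\leq\min(i,k-1)$. If this holds for smaller indices, then \eqref{eq.loss} and $s_lt_{l-1}^2\leq t_{l+1}$ give $\sum_{l=1}^{j-1}s_le_l\leq3\Lambda t<0.01$. Since $t_jr_j\geq\prod_{l=1}^{j-1}(1-s_le_l)$, the claim follows. If $i<k$, we would get $r_i^2u_i>0.09/t^2>\Lambda$. So $i=k$, all HN quotients have rank one, and
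\begin{equation}\label{eq.err}
\eta\leq5\Lambda,\qquad e_{j+1}\leq\tfrac53\Lambda t_j^2\quad(1\leq j<k).
\end{equation}
Consequently
\[
\gamma\leq\frac{0.07}{t^4},\qquad\epsilon_{k-1}\geq\frac{11}{12t},\qquad\rho_{k-1}\leq0.15,\qquad y_{k-1}\geq\frac{0.84}t .
\]
By Proposition \ref{prop.key}, also $y_k\geq\epsilon_{k-1}y_{k-1}-\gamma\geq0.76/t^2$.

\medskip\noindent\emph{Step 3. A bound for $h$.}
Let $b=hy_{k-1}$ and $c=hy_k$. These are integers with $b>c$. By \eqref{eq.degz}, $R_{k-1}\subset\Bbbk[z_{k-1},z_k]$. Let $(m,l)\in\mathbb Z_{\geq0}^2\setminus\mathbb Z(b,c)$, and put $T=h\max(m/b,l/c)$. Apply Proposition \ref{prop.key} to the weighted degree in $z_{k-1},z_k$ with weights $m,l$. We get
\begin{equation}\label{eq.dioph}
\max\Big(\frac{mc-lb}b,\frac{lb-mc}c\Big)+\gamma T\geq\frac{11}{12t}.
\end{equation}
By Dirichlet's theorem, there are integers $m$ and $1\leq l\leq2t$ with $|lb/c-m|\leq1/(2t)$. For them $T\leq2.7t^3$, so \eqref{eq.dioph} fails. Hence $(m,l)\in\mathbb Z(b,c)$, and $h\leq T\leq2.7t^3$.

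Next choose $(m,l)$ with $1\leq m<b$ and $mc-lb\in\{0,1\}$. Then \eqref{eq.dioph} gives
\begin{equation}\label{eq.b}
\frac1b+\gamma h\geq\frac{11}{12t}.
\end{equation}
So $1/b\geq0.72/t$, and $h=b/y_{k-1}\leq1.7t^2$.

\medskip\noindent\emph{Step 4. Integrality.}
Let $j<k$, and suppose $y_l=1/s_l$ for all $l<j$. Then the integer $\delta_j=h(1-s_jy_j)$ equals $hs_je_{j+1}/t_j$. By \eqref{eq.err},
\[
0\leq\delta_0\leq10\Lambda h,\qquad 0\leq\delta_j\leq\tfrac53\Lambda ht_{j+1}\quad(j\geq1).
\]
If $k<n$, then $\Lambda<4.1t_k^{-3}$, and these bounds are less than $1$. So $y_j=1/s_j$ for all $j<k$.

If $k=n$, put $q=t_{n-2}\geq6$. Then $\Lambda h\leq3.6/t$, and the bounds are less than $1$ for $j\leq n-3$. So
\[
y=\Big(\frac1{s_0},\dots,\frac1{s_{n-3}},\frac ah,\frac bh,\frac ch\Big).
\]
In particular $\gamma=0$. Now \eqref{eq.b} gives $b\leq12t/11$, and so $h\leq1.3t^2$. By \eqref{eq.loss}, the integer $\delta=\delta_{n-2}=h-(q+1)a$ satisfies
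\begin{equation}\label{eq.delta}
0\leq\delta\leq\tfrac87\Lambda th\leq2.4\,h/t^2<4 .
\end{equation}

\medskip\noindent\emph{Step 5. $R$ is a polynomial ring.}
If $j<k$ and $y_l=1/s_l$ for all $l\leq j$, then $r_j=\epsilon_j=1/t_j$. So Proposition \ref{prop.key} gives equality in \eqref{eq.degz}, and $\partial_j$ has a slice. The derivation $\partial_k$ also has one, as $R_{k+1}=\Bbbk$. It remains to treat $\partial_{n-2}$ and $\partial_{n-1}$ when $k=n$.

First, $P=R_{n-1}$ is a polynomial ring. Indeed, take a homogeneous $v\in P$ of least degree with $0\neq\partial_{n-1}v\in R_n=\Bbbk[z_n]$. Then $P\subset\Bbbk[v,z_n^{\pm1}]$. If $P\neq\Bbbk[v,z_n]$, then the prime $z_n$ divides a power of $v$, and so it divides $v$. This contradicts minimality.

Write $\partial=\partial_{n-2}$, and consider the homogeneous ideal $J=P\cap\partial(R_{n-2})$ of $P$. Suppose $J\subset\pi P$ for a homogeneous prime $\pi$. The derivation $\partial$ is nonzero modulo $\pi$. Otherwise $\partial/\pi$ would extend to $R=R_{n-2}[z_0,\dots,z_{n-3}]$, whereas $\partial$ generates $(\mathcal D_{n-1}/\mathcal D_{n-2})^{**}$.

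Localize at $P\setminus\pi P$, and let $\kappa$ be the residue field of $P$ at $\pi$. Choose $z$ in the localization of $R_{n-2}$ such that $u=\partial z$ lies in $P_{(\pi)}$ and has least order $e\geq1$ at $\pi$. The domain $R_{n-2}/\pi$ has transcendence degree one over $P/\pi$, and $\partial$ kills the residue class $\bar z$. So $\bar z$ is algebraic over $\kappa$. By minimality, $\bar z\notin\kappa$.

By Proposition \ref{prop.key}, there is $f\in R_{n-2}$ with $D=\deg_zf\geq(q+1)|f|>0$. Write $f=\pi^pg(z)$, where $p\in\mathbb Z$ and $g$ is a polynomial over $P_{(\pi)}$ with nonzero reduction. As $\bar z\notin\kappa$, it is a root of this reduction of multiplicity $l\leq D/2$. Then $\partial^lf$ has order $p+le\geq0$ at $\pi$. So $\partial^Df$ has order at least $p+De\geq D/2$. But $\deg\partial^Df\leq D\delta/(q+1)<D/2$ by \eqref{eq.delta}, a contradiction.

So $J$ contains coprime homogeneous elements $u_1=\partial f_1$ and $u_2=\partial f_2$. The element $u_2f_1-u_1f_2$ of $P$ has degree greater than $\deg u_1+\deg u_2$. Since $P$ is a polynomial ring in two variables, this element equals $u_2p_1-u_1p_2$ for some $p_1,p_2\in P$. Then $(f_1-p_1)/u_1=(f_2-p_2)/u_2$ is a slice for $\partial$. Now $\partial/\partial v$ extends to $R$, so $\partial_{n-1}$ is a constant multiple of it and has a slice too.

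The HN filtration is defined on $F$, so we may take the $\partial_j$ homogeneous for the $M$-grading. Clearing denominators and taking homogeneous components, we obtain $M$-homogeneous slices in $\widetilde R$. Thus $\widetilde R=\Bbbk_0[M_0][z_0,\dots,z_k]$, and $F$ is a fake weighted projective space with weights $y$. This finishes the proof if $k<n$.

\medskip\noindent\emph{Step 6. The last three weights for $k=n$.}
Put $g=b+c$. Then $a=qg-\delta$ and $h=tg-q\delta$. By \eqref{eq.delta},
\begin{equation}\label{eq.ratio}
q/y_{n-2}=th/(h-\delta)<t+1 .
\end{equation}
Apply \eqref{eq.toric} to $m=(t/s_0,\dots,t/s_{n-2},1,0)$, whose sum is $t$. Since $F$ is canonical, we get $y_{n-1}\leq1/(t+1)$, that is, $b\leq tc-q\delta$. In \eqref{eq.Psi} we have
\[
\Psi=(q+1)^2\Big(\rho(1-\rho)+\rho^2\frac{bc}{g^2}\Big),\qquad\rho=\frac1{q+1-\delta/g}.
\]
This is strictly increasing in $\delta/g$ and in $c/g$. By hypothesis, it is at most its value for $W_n$, where $\delta/g=c/g=1/q^2$. In particular $\Psi-q<2/t$ by \eqref{eq.PsiW}.

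If $\delta=0$, then $bc/g^2<2/t$. So $1/t_n\leq y_n=c/(gt)<4/t^2$, which is type (2). Let $\delta\geq1$. If $g\leq q^2$, then monotonicity forces $\delta=c=1$ and $g=q^2$, which are the weights of $W_n$. If $g>q^2$ and $c=1$, then $q^2\leq b\leq t-q\delta$. So $\delta=1$ and $b=q^2$, which is type (3).

Finally, suppose $g>q^2$ and $c\geq2$. Then $\Psi-q\geq\frac1{2g}+\frac{bc}{g^2}$. Recall that $b\leq12t/11$ and $t\geq42$. For $c=2$, we have $g\leq1.14t$, so $\Psi-q\geq2.38/g>2/t$. For $c\geq3$, we have $c/g\geq2.5/t$, so $bc/g^2>2/t$. Both are impossible. \qed

\section{Kawamata--Miyaoka type inequality}\label{sec.KM}

Let $X$ be a $\mathbb Q$-factorial canonical weak Fano variety of dimension $n\geq4$, and let $L=-K_X$.

\subsection{Extremal nef curves}

Let $\beta$ be one of the classes in Theorem \ref{thm.cone}, normalized by $L\cdot\beta=1$, and let $X\dashrightarrow Y\to B$ be the corresponding maps. For an effective $\Theta\sim_{\mathbb Q}L$, the pairs $(X,\Theta)$ and $(Y,\Theta_Y)$ have the same log discrepancies. As $L$ is semiample, $\Theta$ can avoid any given center, so $Y$ is canonical. Thus \S~\ref{sec.one} applies, and we keep the notation $F$, $\Bbbk_0$, $k$, $h$ and $y=y^\beta$. A prime divisor on $X$ is \emph{horizontal} if it dominates $B$, and \emph{vertical} otherwise.

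We call $\beta$ \emph{large} if $k\geq2$ and $\|y^\beta\|^2\geq\sigma_n$, and \emph{special} if moreover $Y\to B$ is special. For large $\beta$, let $z_0,\dots,z_k$ be the Cox coordinates of $F$. Let $E_\beta\subset X$ be the prime divisor given by $z_k=0$. Let $H_\beta$ be the sum of $E_\beta$ and all horizontal prime divisors contracted by $X\dashrightarrow Y$.

The components of $H_\beta$ form a basis of $\Cl(X)_{\mathbb Q}$ modulo vertical divisors. Fix an ample divisor $A$ all of whose coordinates are nonzero in each of these finitely many bases. Let $\cE$ be the Atiyah extension of $A$.

For any $\beta$, the sheaf induced by $\cE$ on $F$ is an extension of a trivial sheaf by $\cE_F$. So the slope vector of $\cE$ with respect to $\beta$ is $y^\beta$, padded with zeros. We write $\cE_j^\beta$ for the HN term of rank $j$, when there is one. Thus $\cE^\beta_{k+1}$ is the preimage of $\mathcal T_{X/B}$. For large $\beta$ and $j\leq k+1$, the sheaf $\cE_j^\beta$ is generically spanned by $\partial/\partial z_0,\dots,\partial/\partial z_{j-1}$.

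\subsection{The effect of smoothness in codimension two}

In this subsection $X$ is smooth in codimension $2$, and $\Pi$ is a product of $n-2$ nef divisors. In the proofs we may assume, by continuity, that $\Pi$ is a general complete intersection surface in the smooth locus.

\begin{lem}\label{lem.quot}
Let $\beta$ be large, and let $\mathcal Q=\cE^\beta_{k+1}/\cE^\beta_k$. Then $H_\beta$ is the divisor of zeros of $\cO_X\to\mathcal Q^{**}$. If $H_\beta=E+E'$ with $E$ and $E'$ effective integral divisors, then
\[
2\ch_2(\mathcal Q)\cdot\Pi\leq(E^2+E'^2)\cdot\Pi .
\]
Moreover, $\cE_k^\beta$ is tangent to every component of $H_\beta$.
\end{lem}

\begin{proof}
By the choice of $A$, a multiple of $A$ has a rational section $s$ whose horizontal zeros and poles are exactly the components of $H_\beta$. On $F$ it is a power of $z_k$. Vertical divisors are invariant under $\mathcal T_{X/B}$. So $\xi\mapsto\xi(s)/s$ defines a map $\cE^\beta_{k+1}\to\cO_X(H_\beta)$, whose kernel is $\cE_k^\beta$. On $\cO_X$ it is multiplication by a nonzero constant.

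Locally, this map is $\sum c_j\xi(w_j)/w_j$ plus a regular term, where the $w_j$ define the components of $H_\beta$ and all $c_j\neq0$. So it is surjective in codimension one, and its image lies in $\mathcal I_{E\cap E'}\otimes\cO_X(H_\beta)$. All assertions follow.
\end{proof}

For special $\beta$ of type (1), (2) or (3), put $i=0$, $n-1$ or $n-2$, respectively. Then $y_l=1/s_l$ for $l\neq i,k$. The integers $hy_l$ with $l\neq i,k$ have the common factor $2$, $h(y_{n-1}+y_n)$ or $t_{n-2}$, respectively. Let $D_\beta\subset X$ be the prime divisor given by $z_i=0$.

\begin{lem}\label{lem.stab}
If $\beta$ is special, then every component of $D_\beta\cap E_\beta$ lies in $H_\beta-E_\beta$ or in a vertical divisor.
\end{lem}

\begin{proof}
Remove $H_\beta-E_\beta$ and all vertical divisors from the smooth locus of $X$. We obtain a smooth $\Bbbk_0$-variety $U$, isomorphic to $F$ in codimension one. Let $\widetilde U\to U$ be the $\operatorname{Hom}(\Cl(F),\mathbb G_m)$-torsor defined by the Cox sheaf. The coordinates $z_j$ give an equivariant morphism $\widetilde U\to\mathbb A^{k+1}$, which is an isomorphism in codimension one. Both sides are smooth, so it is \'etale, and hence an open immersion.

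The action on $\widetilde U$ is free. The common factor above gives every point of $\{z_i=z_k=0\}$ a nontrivial stabilizer. So $D_\beta\cap E_\beta\cap U=\emptyset$. As $X$ is $\mathbb Q$-factorial, each component of $D_\beta\cap E_\beta$ has codimension $2$ and so meets the smooth locus. The lemma follows.
\end{proof}

\begin{prop}\label{prop.rel}
If $\beta$ is special of type {\rm(1)}, then $c_1(\cE_1^\beta)\cdot E_\beta\cdot\Pi\leq0$.
\end{prop}

\begin{proof}
Some power $\varphi$ of $z_0^2/z_1^3$ is a rational function on $X$. By Lemma \ref{lem.quot}, the sheaf $\cE_1^\beta$ is tangent to $H_\beta$. It is also tangent to $\{z_1=0\}$ and to all vertical divisors. So $\xi\mapsto\xi(\varphi)/\varphi$ is a rational section of $(\cE_1^\beta)^*$ which is regular outside $D_\beta$. It is nonzero along $E_\beta$. It suffices to show that its pull-back to the normalization of $E_\beta$ has no poles.

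Let $Z$ be a component of $D_\beta\cap E_\beta$, and let $\xi$ be a local generator of $\cE_1^\beta$ at the generic point of $Z$. By Lemma \ref{lem.stab}, $Z$ is a component of the intersection of two $\xi$-invariant divisors. In characteristic zero, minimal primes of invariant ideals are invariant, and derivations lift to the normalization \cite{sei1,sei2}. So $\xi$ is tangent to every divisor over $Z$ on the normalization of $E_\beta$. Hence $\xi(\varphi)/\varphi$ is regular along these divisors.
\end{proof}

\begin{prop}\label{prop.abs}
If $\beta$ is special of type {\rm(2)} or {\rm(3)}, then
\[
H_\beta\cdot E_\beta\cdot\Pi\geq\frac1{t_{n-1}}\,L\cdot E_\beta\cdot\Pi .
\]
\end{prop}

\begin{proof}
Here $Y=F$. Put $\lambda=y_i+y_n\geq1/t_{n-1}$. Let $l$ run over the $n-1$ indices different from $i$ and $n$, so that $\sum_l1/s_l=1-\lambda$. Let $N\Theta$ be a general member of a base point free system $|NL|$, and let $f$ be the equation of $N\Theta_Y$.

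Apply \eqref{eq.toric} to $m=(t_l/s_0,\dots,t_l/s_{l-1},1,0,\dots,0)$. The maximum $T=s_l$ is attained only at the index $l$ (for type (3) and $l=n-1$, use \eqref{eq.ratio}). So we get a divisor of log discrepancy $1$ over $Y$, whose center is the $l$-th coordinate point. Its log discrepancy for $(Y,\Theta_Y)$ equals that for $(X,\Theta)$, which is at least $1$. Hence $\Theta_Y$ misses this point.

Since the $s_l$ are pairwise coprime, $f|_{z_i=z_n=0}$ is a form $\varphi$ of degree $N$ in the variables $w_l=z_l^{s_l}$. By the above, $\varphi$ vanishes at no coordinate point of $\mathbb P^{n-2}$. So its restriction to each coordinate subspace is nonzero, and has multiplicity at most $N$ at each point. By inversion of adjunction \cite{kawakita}, the pair $(\mathbb P^{n-2},\sum_l\{w_l=0\}+\frac1N\{\varphi=0\})$ is lc. The smaller boundary
\[
\sum_l\Big(1-\frac1{s_l}\Big)\{w_l=0\}+\frac{1-\lambda}N\{\varphi=0\}
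\]
has degree $n-1$, so its affine cone is lc. Pull back by $w_l=z_l^{s_l}$ and use inversion of adjunction again. We find that $(\mathbb A^{n+1},\{z_iz_n=0\}+\frac{1-\lambda}N\{f=0\})$ is lc near the origin, and so everywhere by homogeneity. Therefore
\[
\big(Y,\{z_iz_n=0\}+(1-\lambda)\Theta_Y\big)
\]
is an lc Calabi--Yau pair.

Write its crepant pull-back to $X$ as $(X,E_\beta+\Gamma+(1-\lambda)\Theta)$. Then $E_\beta+\Gamma\equiv\lambda L$. The divisor $\Gamma$ need not be effective, and it is supported on $D_\beta\cup(H_\beta-E_\beta)$. By adjunction, the restriction of $\Gamma$ to the normalization of $E_\beta$ has coefficients at most $1$. By Lemma \ref{lem.stab}, this restriction is supported over $H_\beta-E_\beta$, which is Cartier in codimension $2$. Hence $\Gamma\cdot E_\beta\cdot\Pi\leq(H_\beta-E_\beta)\cdot E_\beta\cdot\Pi$. Adding $E_\beta^2\cdot\Pi$ to both sides finishes the proof.
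\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm.orb}]
By continuity we may assume $L^2\cdot D_1\cdots D_{n-2}>0$. We use $\Pi$, $\alpha$, $x$ and $\sigma(X)$ as in \S~\ref{sub.BG}, and write $\cE_j$ for the HN term of rank $j$ with respect to $\alpha$. Put $\omega=\sqrt{\sigma_n}$. We assume $\sigma(X)\geq\sigma_n$ and prove that equality holds. By \eqref{eq.BG}, $\|x\|\geq\omega$.

\medskip\noindent\emph{Step 1. Convexity.}
Write $\alpha=\sum\theta_\beta\beta$ with $\theta_\beta>0$ and $\sum\theta_\beta=1$. Since $0\leq y_j^\beta\leq1/2$, we have $0\leq x_j\leq1/2$. Put $x_{n+1}=0$ and
\[
p_\beta=\frac1{\|x\|}\sum_{j=1}^{n+1}(x_{j-1}-x_j)\,c_1(\cE_j)\cdot\beta ,
\]
where terms with $x_{j-1}=x_j$ are omitted. Then $\|x\|=\sum\theta_\beta p_\beta$. Since $c_1(\cE_j)\cdot\beta\leq y_0+\dots+y_{j-1}$, summation by parts gives
\begin{equation}\label{eq.p}
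p_\beta\leq\langle x,y^\beta\rangle/\|x\|\leq\|y^\beta\| .
\end{equation}
Call $\beta$ \emph{active} if it occurs in the decomposition of $\alpha$ and $p_\beta\geq\omega$. By convexity of the square,
\begin{equation}\label{eq.convex}
\|x\|^2\leq\sigma_n+\sum_{\beta\text{ active}}\theta_\beta\big(\|y^\beta\|^2-\sigma_n\big).
\end{equation}

We claim that for active $\beta$,
\begin{equation}\label{eq.flag}
\tfrac12(y_{j-1}-y_j)^2>\|y^\beta\|^2-\sigma_n\ \Longrightarrow\ x_{j-1}>x_j\text{ and }\cE_j=\cE_j^\beta .
\end{equation}
Indeed, a saturated subsheaf of rank $j$ other than $\cE_j^\beta$ has degree at most $y_0+\dots+y_{j-2}+y_j$ with respect to $\beta$. So if the conclusion fails, \eqref{eq.p} remains true when $y_{j-1}$ and $y_j$ are both replaced by their mean. This lowers $\|y^\beta\|^2$ by $\frac12(y_{j-1}-y_j)^2$, and gives $p_\beta<\omega$.

\medskip\noindent\emph{Step 2. Every active class is large.}
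Otherwise, some active class has $y^\beta=(\frac12,\frac12,0,\dots,0)$. As $\sigma_n>3/8$, \eqref{eq.flag} gives $\cE_2=\cE_2^\beta$, and \eqref{eq.p} gives $x_0+x_1>3/4$. The sheaf $\cE_2$ is a locally split extension of a rank one sheaf by $\cO_X$. So $2\widehat{\ch}_2(\cE_2)=G^2$, where $G=c_1(\cE_2)$.

On the other hand, the Bogomolov--Gieseker inequality (if $x_0=x_1$) or \eqref{eq.hodge} (if $x_0>x_1$) gives
\[
2\widehat{\ch}_2(\cE_2)\cdot\Pi\leq\tfrac12G^2\cdot\Pi+\tfrac12(x_0-x_1)^2 .
\]
Hence $\sigma(X)\leq(x_0-x_1)^2+(1-x_0-x_1)^2<1/8$, a contradiction.

By Theorem \ref{thm.one}, only special classes now contribute to \eqref{eq.convex}. If no special class is active, then $\sigma(X)\leq\sigma_n$ and we are done. So suppose that some special class is active. Then $X$ is smooth in codimension $2$ by hypothesis. We derive a contradiction.

\medskip\noindent\emph{Step 3. A common flag.}
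Put $t=t_{n-1}\geq42$, and let $\beta$ be active and special. For type (1), the gaps $y_{j-1}-y_j$ with $j=1,k,k+1$ are at least $1/t_k$. For types (2) and (3), we have $y_{n-1}-y_n\geq1/(2t)$. By \eqref{eq.budget} and \eqref{eq.flag},
\[
\cE_k=\cE_k^\beta,\qquad\cE_{k+1}=\cE^\beta_{k+1},
\]
and $\cE_1=\cE_1^\beta$ for type (1). So $\cE_k$ is the largest HN term that does not contain $\cO_X$. By Lemma \ref{lem.quot}, neither $k$ nor $H=H_\beta$ depends on $\beta$, and $H\cdot\alpha=x_k$.

Let $E\leq H$ be the union of the $E_\beta$ over all active special $\beta$, and let $\mu=E\cdot\alpha$. Then
\begin{equation}\label{eq.mu}
\sum_{\beta\text{ active special}}\theta_\beta\,y_k^\beta\leq\mu\leq x_k .
\end{equation}
By Lemma \ref{lem.quot}, the quotient $\cE_{k+1}/\cE_k$ contributes at most $(E^2+(H-E)^2)\cdot\Pi$ to $\sigma(X)$.

\medskip\noindent\emph{Step 4. The case $k<n$.}
Let $G=c_1(\cE_1)$. By Proposition \ref{prop.rel}, $G\cdot E\cdot\Pi\leq0$. So \eqref{eq.hodge} gives
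\[
\big(G^2+E^2+(H-E)^2\big)\cdot\Pi\leq(x_0-\mu)^2+(x_k-\mu)^2\leq x_0^2+x_k^2-2x_0\mu .
\]
Since $x_0\geq\|x\|^2>3/8$, we get $\sigma(X)\leq\|x\|^2-\frac34\mu$. By \eqref{eq.budget}, $\frac34y_k^\beta=\frac3{4t_k}>\tau_k-\sigma_n$. So \eqref{eq.convex} and \eqref{eq.mu} give $\sigma(X)<\sigma_n$, a contradiction.

\medskip\noindent\emph{Step 5. The case $k=n$.}
By Proposition \ref{prop.abs}, $H\cdot E\cdot\Pi\geq\mu/t$. So \eqref{eq.hodge} gives
\begin{align*}
\big(E^2+(H-E)^2\big)\cdot\Pi&=\big((H+E)^2+E^2-4H\cdot E\big)\cdot\Pi\\
&\leq(x_n+\mu)^2+\mu^2-4\mu/t\leq x_n^2-4\mu(1/t-x_n).
\end{align*}
To bound $x_n$, let $\beta$ be active and special, and put $u=x/\|x\|$. By \eqref{eq.p} we have $\langle u,y\rangle\geq\omega$. Hence
\[
\|y-\langle u,y\rangle u\|^2\leq\tau_n-\sigma_n<(0.23/t)^2 .
\]
As $y_n<4/t^2<0.1/t$, we get $\omega u_n\leq0.33/t$. Since $\|x\|^2\leq1/2$, it follows that $x_n\leq0.38/t$. Therefore $\sigma(X)\leq\|x\|^2-2.48\,\mu/t$. For every active special $\beta$,
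\[
\frac{2.48\,y_n^\beta}t\geq\frac{2.48}{t^2(t+1)}>\frac{2.1}{t^3}>\|y^\beta\|^2-\sigma_n .
\]
So \eqref{eq.convex} and \eqref{eq.mu} again give $\sigma(X)<\sigma_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Apply Theorem \ref{thm.orb} to a $\mathbb Q$-factorial terminalization of $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.main}]
The inequality is the case $D_j=L$ of Theorem \ref{thm.main}. If the anti-canonical model is $W_n$, then equality holds by Lemma \ref{lem.W}, since a crepant birational morphism is an isomorphism over the smooth locus. In particular, equality holds for a terminalization of $W_n$.

Conversely, suppose that equality holds. We may assume that $X$ is $\mathbb Q$-factorial and terminal. By the proof of Theorem \ref{thm.orb}, no special class is active. So $p_\beta\leq\omega\leq\|x\|$ for every $\beta$ in the decomposition of $\alpha$. Hence every such $\beta$ is active and has the weights of $W_n$. Fix one of them. By \eqref{eq.flag}, $\cE_n=\cE_n^\beta$. With $\mu=E_\beta\cdot\alpha>0$, Lemma \ref{lem.quot} gives
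\[
\sigma(X)\leq\sigma_n-2\mu(x_n-\mu).
\]
So $\mu=x_n$, that is, $(H_\beta-E_\beta)\cdot L^{n-1}=0$. Thus the anti-canonical model of $X$ is a birational contraction of $Y$. Since $Y$ is $\mathbb Q$-factorial of Picard number one, this model is $Y$ itself.

It remains to see that the torsion subgroup of $\Cl(Y)$ has order $N=1$. We follow \cite{pikhurko}. Let $\lambda_0,\dots,\lambda_n$ be the barycentric coordinates of the simplex spanned by the ray generators of $Y$. Consider the symmetric box given by $|\lambda_j-y_j|<y_j$ for $j<n$. If it contained a nonzero lattice point $v$, then $v$ or $-v$ would be interior to the simplex, which is impossible as $Y$ is canonical. The box has volume $2^nNhy_0\cdots y_{n-1}$. So Minkowski's theorem gives
\[
\frac1N\geq hy_0\cdots y_{n-1}=\frac{(q^3-1)(q^2-1)}{q^2(q^3+q^2-1)}>\frac12 .
\]
Hence $Y\cong W_n$.
\end{proof}

\begin{rem}\label{rem.all}
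Steps 1 and 2 of the proof of Theorem \ref{thm.orb} apply to every $\mathbb Q$-factorial canonical weak Fano variety of dimension $n\geq4$. They give $\sigma(X)\leq\tau_2=7/18<1/2$. Dimensions $2$ and $3$ follow by taking the product with a projective space and cutting by its hyperplanes. In particular we recover \cite[Theorem 1.1]{liu25}. Some exceptions are necessary in Theorem \ref{thm.orb}, as $\mathbb P(1,2,3)\times\mathbb P^{n-2}$ shows.
\end{rem}

\begin{rem}\label{rem.three}
Applying Theorem \ref{thm.main} to $X\times\mathbb P^1$, we see that its conclusion holds for $3$-folds with the constant $b_4$. By Lemma \ref{lem.W}, a terminalization of $W_3=\mathbb P(1,3,7,11)$ satisfies $c_1^3=\frac{121}{38}c_2\cdot c_1$. So the optimal constant for terminal weak Fano $3$-folds lies in $[121/38,\,b_4]$, and in particular it is larger than $3$. We expect it to be $121/38$. Our argument does not prove this, because it uses $\sigma_n>3/8$, whereas $\sigma_3=45/121<3/8$.
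\end{rem}

\end{document}
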